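\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,esint}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ab}{\overline{A}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Ag}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Large-scale regularity for nearly incompressible elasticity]
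{An Elementary Proof of Large-scale Regularity for Random Nearly
Incompressible Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the large-scale estimates of Gu and
Zhuge for the displacement and the pressure of a random, nearly incompressible
elastic body. The estimates hold in the interior and near bumpy boundaries, are
uniform in the incompressibility parameter, and have stochastic integrability
of every order $s<d$. The homogenization step is a contraction argument with
explicit Fourier multipliers of finite range. No result from homogenization
theory or from the regularity theory of the Stokes system is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
The displacement $u$ of an elastic body in $\R^d$, $d\ge2$, with microstructure
of size $\e>0$ is modeled by
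\begin{equation}\label{eq.main}
\nabla\cdot(A^\e\nabla u)+\nabla(\lambda^\e\nabla\cdot u)=0,
\qquad A^\e=A(\cdot/\e),\quad \lambda^\e=\lambda(\cdot/\e).
\end{equation}
Here $A(x)$ is a symmetric linear map on $\R^{d\times d}$ and $\lambda(x)$ is a
scalar. Both are measurable, and for some constants $\Lambda\ge1$ and
$\lambda_0\ge0$,
\begin{equation}\label{cond.coef}
\Lambda^{-1}|P|^2\le P\cdot A(x)P\le\Lambda|P|^2\quad(P\in\R^{d\times d}),
\qquad \lambda_0\le\lambda(x)\le\lambda_0+\Lambda .
\end{equation}
A large value of $\lambda_0$ describes a material, such as rubber, that resists
changes of volume. The ellipticity ratio of \eqref{eq.main} is then large too,
and the constants of the usual elliptic theory deteriorate.

Gu and Zhuge \cite{GZ} proved that in a random medium the gradient $\nabla u$
and the oscillation of the pressure $\lambda^\e\nabla\cdot u$ are nevertheless
bounded at large scales, independently of $\e$ and $\lambda_0$. The purpose of
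this paper is to prove their two main theorems by elementary means. All
references to \cite{GZ} are to the arXiv version.

\subsection{Regularity in homogenization}
Uniform Lipschitz estimates go back to Avellaneda and Lin \cite{AL} for periodic
media and to Armstrong and Smart \cite{AS} for random media; see
\cite{AKM,GNO,AK} for the subsequent theory. Incompressibility has been treated
for periodic Stokes systems \cite{GS}, random suspensions \cite{DG} and periodic
incompressible inclusions \cite{W}. Rough boundaries are studied in
\cite{KP,Z,HPZ}.

Let $\Omega$ be the set of pairs $(A,\lambda)$ as in \eqref{cond.coef}. For open
$V\subset\R^d$, let $\F_V$ be the $\sigma$-algebra generated by the integrals of
$A$ and $\lambda$ against functions in $C_0^\infty(V)$. We fix a probability
measure $\PP$ on $(\Omega,\F_{\R^d})$ with two properties.
\begin{itemize}
\item Stationarity: $\PP$ is invariant under translations by $\Z^d$.
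\item Unit range of dependence: $\F_V$ and $\F_{V'}$ are independent whenever
$\dist(V,V')\ge1$.
\end{itemize}
The notation $X\le\mathcal O_s(C)$ means $\E[\exp((X/C)^s)]\le2$. We write
$(f)_U=\fint_Uf$ and $B_r=B_r(0)$. The interior estimate is
\cite[Theorem 1.1]{GZ}.

\begin{theorem}\label{thm.int}
Let $\lambda_0\ge0$. There is an almost surely finite random variable $\X\ge1$,
satisfying
\begin{equation}\label{est.X}
\X\le\mathcal O_s(C_0)\quad\text{for every }s\in(0,d),
\qquad C_0=C_0(s,d,\Lambda),
\end{equation}
with the following property. If $u\in H^1(B_2;\R^d)$ is a weak solution of
\eqref{eq.main} in $B_2$ and $r\in[\e\X,1]$, then
\begin{equation}\label{est.int}
\fint_{B_r}|\nabla u|^2
+\fint_{B_r}\big|\lambda^\e\nabla\cdot u-(\lambda^\e\nabla\cdot u)_{B_2}\big|^2
\le C\fint_{B_2}|\nabla u|^2,
\end{equation}
where $C$ depends only on $d$ and $\Lambda$.
\end{theorem}

Next let $D$ be a bounded Lipschitz domain with $0\in\partial D$, and put
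$D_r=D\cap B_r$.

\begin{definition}\label{def.flat}
The domain $D$ is \emph{$\delta$-flat at scale $r$} if, for some unit vector
$\nu_r$,
\[
\{x\cdot\nu_r>\delta r\}\cap B_r\subset D_r\subset\{x\cdot\nu_r>-\delta r\}.
\]
Given $\alpha\in(0,1]$, it satisfies the \emph{$\e$-scale $C^{1,\alpha}$
condition} at $0$, with constants $C_1$ and $r_0$, if it is $\zeta(r)$-flat at
each scale $r\in(\e,r_0)$, where $\zeta(r)=C_1(r^\alpha+(\e/r)^\alpha)$.
\end{definition}

After decreasing $r_0$, we may assume that $r_0\le1$ and that, in suitable
orthonormal coordinates, $D_{r_0}$ is the part of $B_{r_0}$ above the graph of
an $L$-Lipschitz function. Recall also that every bounded Lipschitz domain $U$
satisfies the Ne\v{c}as inequality: for $f\in L^2(U)$,
\begin{equation}\label{est.Necas}
\norm{f-(f)_U}_{L^2(U)}\le C_U\sup\Big\{\int_Uf\,\nabla\cdot w:\
w\in H^1_0(U;\R^d),\ \norm{\nabla w}_{L^2(U)}\le1\Big\}.
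\end{equation}
The boundary estimate is \cite[Theorem 1.5]{GZ}.

\begin{theorem}\label{thm.bdry}
Let $D$ satisfy the $\e$-scale $C^{1,\alpha}$ condition at $0$, and let $\X$ be
the random variable of Theorem \ref{thm.int}. Let $u\in H^1(D_2;\R^d)$ be a weak
solution of \eqref{eq.main} in $D_2$ that vanishes on $\partial D\cap B_2$. Then
for $r\in[\e\X,1]$,
\begin{align}
\fint_{D_r}|\nabla u|^2&\le C\fint_{D_2}|\nabla u|^2,\label{est.bdry.u}\\
\fint_{D_r}\big|\lambda^\e\nabla\cdot u-(\lambda^\e\nabla\cdot u)_{D_2}\big|^2
&\le C'\fint_{D_2}|\nabla u|^2.\label{est.bdry.p}
\end{align}
Here $C$ depends only on $d,\Lambda,\alpha,C_1,r_0,L$. In \eqref{est.bdry.p} it
is understood that $D_2$ satisfies \eqref{est.Necas}, and $C'$ depends also on
$C_{D_2}$.
\end{theorem}

\begin{remark}\label{rmk.D2}
The convention on $D_2$ is implicit in \cite{GZ}, where \eqref{est.Necas} is
applied on the sets $D_r$. Some such convention is necessary. For example, if
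$D=B_4\setminus\{|x'|\le3,\ -\frac32\le x_d\le0\}$, then $D_2$ is disconnected.
For $A=I$, $\lambda\equiv\lambda_0$ and $u=(x_d)_+e_d$, the left side of
\eqref{est.bdry.p} is then of order $\lambda_0^2$. With no assumption on $D_2$,
we still obtain the pressure estimate relative to a smaller set $D_{r_1}$; see
Theorem \ref{thm.local}.
\end{remark}

\subsection{New ingredients of the proofs}
The proof in \cite{GZ} rests on an algebraic convergence rate. For small
$\lambda_0$ this rate comes from the subadditive theory of \cite{AKM}. For large
$\lambda_0$ it comes from a version of that theory for the Stokes system and an
expansion in $\lambda_0^{-1}$. Uniform Schauder and Meyers estimates are also
needed, and the excess contains two pressure terms. Three observations allow us
to dispense with these steps.

First, a solution satisfies an exact mean value identity (Lemma \ref{lem.mean}).
The incompressibility parameter enters it only through an explicit operator
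$\Gamma_t$ of range $t$ with $0\le\Gamma_t\le1$. After normalizing $A$, the map
$F\mapsto(I-A)(P+\Gamma_tF)$ is therefore a contraction. We apply it about
$\log(1/\eta)$ times, multiplying $t$ by $1/\eta$ at each step. The result is a
corrector with error $O(\eta)$ and range of dependence $\exp(C\log^2\eta)$. This
corresponds to an error $\exp(-c\sqrt{\log R})$ at scale $R$. We thus do not
recover the algebraic rate of \cite{GZ}, but the theorems above need only a rate
that is summable over dyadic scales.

Second, the ordinary Caccioppoli inequality is uniform in $\lambda_0$ (Lemma
\ref{lem.Cacc}), contrary to a remark in \cite[Section 1.2]{GZ}. The pressure
can therefore be left out of the excess and recovered afterwards from one test
function.

Third, near the boundary we mollify the solution at a larger scale in the
tangential directions than in the normal direction. Its trace then becomes small
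in $H^1$, so no higher integrability is required (Lemma \ref{lem.approx}).

Several of the tools are borrowed. Fixed-point iteration around a constant
reference medium is classical for composites \cite{MS}, and the associated
Neumann series is used in stochastic homogenization in \cite{CN,Bo,DLP}.
Truncating a Green function by averaging is the idea behind finite range
decompositions \cite{BGM}. The field $(A-\Ab)\nabla u$ is the homogenization
commutator of \cite{DGO}, and we estimate it in the spirit of Tartar's
oscillating test functions. The exponents $s<d$ are reached by averaging bounded
local variables, as in \cite{AS}. The excess decay scheme and the sufficiency of
a Dini rate come from \cite{AS,ASh,Sh}. Lemma \ref{lem.Cacc} adapts the argument
of Giaquinta and Modica \cite{GM} for the Stokes system. From \cite{GZ} we keep
the reduction to constant $\lambda$, the comparison with functions of
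$x\cdot\nu_r$, and the summation of pressure averages over scales.

\subsection{Organization of the paper}
Section 2 contains two deterministic estimates, and Section 3 contains the whole
probabilistic argument. Theorems \ref{thm.int} and \ref{thm.bdry} are proved
together in Section 4. Apart from textbook facts, we quote only Bogovskii's
lemma and Hoeffding's inequality.

\section{Energy Estimates and General Regularity}

\subsection{Reduction to constant $\lambda$}
We replace $A(x)$ by the map
\[
P\mapsto\frac{A(x)P+(\lambda(x)-\lambda_0)(\operatorname{tr}P)I}{(d+1)\Lambda}
\]
and $\lambda(x)$ by the constant $\lambda=\lambda_0/((d+1)\Lambda)$. This
preserves the solutions, the stationarity and the range of dependence. The new
field $A$ is symmetric, and
\begin{equation}\label{cond.norm}
\mu I\le A\le I,\qquad \mu=\frac1{(d+1)\Lambda^2}.
\end{equation}
From now on we write
\[
\cL_Au=\nabla\cdot(A\nabla u)+\nabla p,\qquad p=\lambda\nabla\cdot u.
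\]
The original pressure equals $(d+1)\Lambda p+O(|\nabla u|)$ pointwise, so it
suffices to prove the theorems for $p$. No constant below depends on $\lambda$.

To include the effective coefficients, in this section we allow any $A$,
symmetric or not, such that
\begin{equation}\label{cond.weak}
P\cdot AP\ge\tfrac\mu2|P|^2,\qquad |AP|\le\mu^{-1}|P|.
\end{equation}

\subsection{A uniform Caccioppoli inequality}
We use Bogovskii's lemma in the following form \cite[Lemma III.3.1]{Ga}.

\begin{lemma}\label{lem.Bog}
Let $U$ be a bounded domain, star-shaped with respect to every point of a ball
of radius at least $\sigma\operatorname{diam}U$. If $f\in L^2(U)$ has mean zero,
then $f=\nabla\cdot w$ for some $w\in H^1_0(U;\R^d)$ with
$\norm{\nabla w}_{L^2(U)}\le C(d,\sigma)\norm f_{L^2(U)}$.
\end{lemma}

In particular, such a domain satisfies \eqref{est.Necas} with $C_U=C(d,\sigma)$.
Whenever \eqref{est.Necas} holds and $\cL_Au=0$ in $U$, the weak formulation
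gives
\begin{equation}\label{est.p}
\norm{p-(p)_U}_{L^2(U)}\le\mu^{-1}C_U\norm{\nabla u}_{L^2(U)}.
\end{equation}

Until Section 4.3, $D$ denotes either $\R^d$ (the \emph{interior case}, with
$L=0$) or, in suitable orthonormal coordinates, a set $\{x_d>\gamma(x')\}$ with
$\gamma(0)=0$ and $|\nabla\gamma|\le L$ (the \emph{boundary case}). A
\emph{solution in $D_r$} is a function $u\in H^1(B_r;\R^d)$ with $\cL_Au=0$ in
$D_r$ and $u=0$ in $B_r\setminus D$. Set $K=6(L+1)$.

\begin{lemma}\label{lem.Cacc}
If $u$ is a solution in $D_{Kr}$, then
\[
\norm{\nabla u}_{L^2(D_r)}+\norm{p-(p)_{D_r}}_{L^2(D_r)}
\le\frac{C}{r}\norm u_{L^2(D_{Kr})},\qquad C=C(d,\mu,L).
\]
\end{lemma}

\begin{proof}
Take $r=1$. For $t\in[1,2]$ let $Z_t=\{|x'|<t,\ |x_d|<(3L+2)t\}$ and
$U_t=D\cap Z_t$. Then $D_1\subset U_t\subset D_K$, and $U_t$ is star-shaped with
respect to the ball $B_{t/2}((3L+1)te_d)$. Hence \eqref{est.p} holds on $U_t$,
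uniformly in $t$.

Let $1\le t<t'\le2$. Choose $\phi\in C_0^\infty(Z_{t'};[0,1])$ with $\phi=1$ on
$Z_t$ and $|\nabla\phi|\le C/(t'-t)$, and put $c=\int_D\phi^2p/\int_D\phi^2$.
This choice has two consequences:
\[
\int_D\phi^2(p-c)\nabla\cdot u\ge0,\qquad
\int_D\phi^2(p-c)^2\le C\int_{U_{t'}}|\nabla u|^2.
\]
Indeed, the first integral equals $\lambda^{-1}\int_D\phi^2(p-c)^2$ if
$\lambda>0$, and it vanishes if $\lambda=0$. The second bound follows from
\eqref{est.p}, because $c$ minimizes its left side.

Now test $\nabla\cdot(A\nabla u)+\nabla(p-c)=0$ with $\phi^2u$ and discard the
nonnegative term. With $g(t)=\norm{\nabla u}_{L^2(U_t)}$ we obtain
\[
g(t)^2\le C\int_D\phi\,|\nabla\phi|\,|u|\,\big(|\nabla u|+|p-c|\big)
\le\frac{C}{t'-t}\norm u_{L^2(D_K)}\,g(t').
\]
Thus $g(t)\le\frac14g(t')+C(t'-t)^{-1}\norm u_{L^2(D_K)}$. Iterating along
$t_j=2-2^{-j}$ gives $g(1)\le C\sum_j4^{-j}2^j\norm u_{L^2(D_K)}$. The pressure
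bound follows from \eqref{est.p} on $U_1$.
\end{proof}

\subsection{Constant coefficients}
Let $\cP$ be the space of affine maps if $D=\R^d$, and the space
$\{(x_d)_+q:q\in\R^d\}$ if $D=\{x_d>0\}$.

\begin{lemma}\label{lem.const}
Let $D$ be one of these two sets, let $A$ be constant, and let $v$ be a solution
in $D_1$. Then for $0<\theta\le1$,
\[
\inf_{\ell\in\cP}\norm{v-\ell}_{L^2(B_\theta)}
\le C\theta^{(d+3)/2}\inf_{\ell\in\cP}\norm{v-\ell}_{L^2(B_1)},
\qquad C=C(d,\mu).
\]
\end{lemma}

\begin{proof}
Elements of $\cP$ are solutions. So it is enough to bound the left side by
$C\theta^{(d+3)/2}$ when $\norm v_{L^2(B_1)}\le1$ and $\theta$ is small. For
fixed $\lambda$ the system is strongly elliptic with constant coefficients, so
$v$ is smooth up to the flat boundary. We use this fact only qualitatively.

Let $p=\lambda\nabla\cdot v$. For $i<d$, the derivative $\partial_iv$ is a
solution with pressure $\partial_ip$. Two applications of Lemma \ref{lem.Cacc}
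bound $p-c_0$, $\nabla\partial_iv$ and $\partial_ip-c_i$ in $L^2(D_{1/36})$, for
some constants $c_0,c_i$. Moreover $|c_i|\le C$, since
$\int\phi\,\partial_ip=-\int(p-c_0)\partial_i\phi$ for a fixed
$\phi\in C_0^\infty(D_{1/36})$ of integral one.

To bound $\partial_d^2v$, set
$y=\partial_d^2v+\big(\sum_{i<d}\partial_d\partial_iv^i\big)e_d$. Then
$\partial_dp=\lambda y_d$, and the system gives
\[
\big|\big(A(y\otimes e_d)\big)e_d+\lambda y_de_d\big|
\le C\sum_{i<d}\big(|\nabla\partial_iv|+|\partial_ip|\big).
\]
The scalar product of the vector on the left with $y$ is at least
$\frac\mu2|y|^2$. Therefore $\norm{\nabla^2v}_{L^2(D_{1/36})}\le C$.

By repeated use of Lemma \ref{lem.Cacc}, the same argument applies to the
tangential derivatives of $v$. Hence
$\norm{\partial_{x'}^\beta\nabla^2v}_{L^2(D_{2c})}\le C$ for $|\beta|\le d$ and
some $c=c(d)>0$. For $\theta\le c$, the Sobolev embedding in $x'$ yields
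\[
\int_{D_\theta}|\nabla^2v|^2
\le C\theta^{d-1}\sum_{|\beta|\le d}\int_{D_{2c}}|\partial_{x'}^\beta\nabla^2v|^2
\le C\theta^{d-1}.
\]
Finally, two applications of the Poincar\'e inequality give $\ell\in\cP$ with
$\norm{v-\ell}_{L^2(B_\theta)}\le C\theta^2\norm{\nabla^2v}_{L^2(D_\theta)}$. In
the half-space we take $q=(\partial_dv)_{D_\theta}$ and use that $v$ and
$\partial_iv$, $i<d$, vanish on $\{x_d=0\}$.
\end{proof}

\section{Homogenization of the Elasticity System}

In this section $A$ is the random field in \eqref{cond.norm}, and constants
depend only on $d$ and $\mu$ unless indicated otherwise. We measure
homogenization in the following way, which is invariant under dilations and
involves neither the pressure nor a boundary condition.

\begin{definition}
The field $A$ is \emph{$\delta$-homogeneous in $B_r$} if there is a constant
$\Ab$ satisfying \eqref{cond.weak} such that
\begin{equation}\label{def.hom}
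\Big|\int_V\psi\,(A-\Ab)\nabla u\Big|
\le\delta^{d+2}r^{1+d/2}\norm{\nabla\psi}_{L^\infty}\norm{\nabla u}_{L^2(V)}
\end{equation}
whenever $V\subset B_r$ is open, $u\in H^1(V;\R^d)$ solves $\cL_Au=0$ in $V$,
and $\psi\in C_0^\infty(V)$ satisfies $\dist(\supp\psi,\partial V)\ge\delta r$.
\end{definition}

\begin{theorem}\label{thm.hom}
There is a random variable $\X\ge2$ satisfying \eqref{est.X} such that $A$ is
$n^{-8}$-homogeneous in $B_{2^n}$ for every integer $n$ with $2^n\ge\X$.
\end{theorem}

\subsection{A mean value identity}
Put $b=I-A$, so that $0\le b\le(1-\mu)I$. Fix a radial probability density
$\chi\in C_0^\infty(B_{1/2})$ with $\widehat\chi\ge0$, for instance a
convolution square, and let $\chi_t=t^{-d}\chi(\cdot/t)$. Let $M_t$ be
convolution with $m_t=2\chi_t-\chi_t*\chi_t$. Then $M_t$ preserves constants,
and $1-M_t$ has symbol $(1-\widehat\chi(t\xi))^2\in[0,1]$.

Let $\cN$ be the fundamental solution of $\Delta$, and let
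$\cN_t=\cN-\cN*\chi_t$. By the mean value property of harmonic functions,
$\cN_t$ is an integrable function supported in $\overline B_{t/2}$. Also
$\Delta^2(\cN_t*\cN_t*F)=F-M_tF$. For a matrix field $F\in L^2_{\rm loc}$ define
\[
\Gamma_tF=\nabla w,\qquad
w=(\Delta-\kappa\nabla\nabla\cdot)\,\nabla\cdot(\cN_t*\cN_t*F),
\qquad\kappa=\frac{\lambda}{1+\lambda}.
\]
Since
$(\Delta+\lambda\nabla\nabla\cdot)(\Delta-\kappa\nabla\nabla\cdot)=\Delta^2$,
we have
\begin{equation}\label{eq.w}
\Delta w+\lambda\nabla(\nabla\cdot w)=\nabla\cdot(F-M_tF).
\end{equation}
With $\omega=\xi/|\xi|$, the symbol of $\Gamma_t$ is the symmetric map
\[
P\mapsto(1-\widehat\chi(t\xi))^2\,
\big(P\omega-\kappa(\omega\cdot P\omega)\omega\big)\otimes\omega .
\]
Because $0\le|P\omega|^2-\kappa(\omega\cdot P\omega)^2\le|P|^2$, we conclude
that, on $L^2(\R^d;\R^{d\times d})$,
\begin{equation}\label{eq.Gamma}
0\le\Gamma_t\le1,\qquad
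\Gamma_{t'}-\Gamma_t=\Gamma_{t'}M_t-\Gamma_tM_{t'}.
\end{equation}
The second formula restates $\Gamma_{t'}(1-M_t)=\Gamma_t(1-M_{t'})$.

\begin{lemma}\label{lem.mean}
Let $u\in H^1(V;\R^d)$ solve $\cL_Au=0$ in $V$. If $F\in L^2$ has compact
support and $\supp F+\overline B_t\subset V$, then
\[
\int_V(F-M_tF-b\,\Gamma_tF)\cdot\nabla u=0.
\]
\end{lemma}

\begin{proof}
The function $w$ belongs to $H^1$ and has compact support in $V$. Testing
\eqref{eq.w} with $u$, and then the equation for $u$ with $w$, we get
\[
\int_V(F-M_tF)\cdot\nabla u
=\int_V\big(\nabla w\cdot\nabla u+\lambda(\nabla\cdot w)(\nabla\cdot u)\big)
=\int_V\nabla w\cdot b\nabla u.
\]
The claim follows because $b$ is symmetric.
\end{proof}

\subsection{Finite range correctors}
By an \emph{operator of range $t$} we mean a linear combination $T$ of products
of the operators $1$, $b$, $M_\tau$, $\Gamma_\tau$, where in each product the
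subscripts add up to at most $t$. We write $\norm T$ for the supremum over
$\Omega$ of its norm on $L^2(\R^d)$. On an open set $V$, the field $TF$ depends
only on the values of $F$ and $b$ in $V+B_t$. Hence
\begin{equation}\label{est.local}
\norm{TF}_{L^2(V)}\le\norm T\,\norm F_{L^2(V+B_t)}.
\end{equation}
For a Lipschitz function $\psi$, it follows that
\begin{equation}\label{est.comm}
\norm{T(\psi F)-\psi TF}_{L^2(V)}
\le Ct\,\norm T\,\norm{\nabla\psi}_{L^\infty}\norm F_{L^2(V+B_t)}.
\end{equation}
To see this, set $F=0$ outside $V+B_t$ and tile $\R^d$ by cubes of side $t$. On
each cube, subtract from $\psi$ its value at the center and apply
\eqref{est.local}. Then sum the squares.

For a constant matrix $P$, the field $TP$ is $\Z^d$-stationary, and its
restriction to a bounded open set $V$ is $\F_{V+B_t}$-measurable. Here we use
that weak and strong measurability agree in $L^2$, and that $(b,F)\mapsto bF$ is
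continuous in $L^2$ on the set $|b|\le1$.

For stationary fields put $\Ag F=\E\int_{(0,1)^d}F$ and
$\norm F_*=\Ag{|F|^2}^{1/2}$. Squaring \eqref{est.local}, taking expectations
and letting $V$ be a growing cube, we find
\begin{equation}\label{est.stat}
\norm{TF}_*\le\norm T\,\norm F_*.
\end{equation}
We shall also use
\begin{equation}\label{eq.stat}
\Gamma_tP=0,\qquad\Ag{\Gamma_tF}=0,\qquad
\norm{\Gamma_tF}_*^2\le\Ag{F\cdot\Gamma_tF}.
\end{equation}
The first identity is clear from the definition. The second holds because
$\Gamma_t\E F$ is the gradient of a periodic distribution. The inequality is
\eqref{est.stat} for $T=1-2\Gamma_t$, which has norm at most one.

\begin{lemma}\label{lem.corr}
Let $1/\eta\ge2$ be an integer. There are a positive integer
$t\le\exp(C\log^2\eta)$ and an operator $T$ of range $t$, with
$\norm T\le\mu^{-1}-1$, such that for $|P|=1$ the field $F=TP$ satisfies
\begin{gather}
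\norm{F-b(P+\Gamma_tF)}_*+\norm{M_tF-\Ag F}_*\le C\eta,\label{est.corr}\\
P\cdot\Ag F\le1-\mu+C\eta.\label{est.ell}
\end{gather}
\end{lemma}

\begin{proof}
Let $t_k=\eta^{-k}$ and define
\[
T_0=b,\qquad T_k=b\,(1+\Gamma_{t_k}T_{k-1}),\qquad F_k=T_kP.
\]
By induction, $T_k$ has range $2t_k$ and $\norm{T_k}\le\mu^{-1}-1$. We claim
that
\begin{equation}\label{est.avg}
\norm{M_{t_j}F_k-\Ag{F_k}}_*\le C\eta\qquad\text{for }j>k.
\end{equation}
Tile $\R^d$ by cubes $Q$ of side $t_k$. Then $M_{t_j}F_k(x)$ is a sum of
$O((t_j/t_k)^d)$ terms $\int_Qm_{t_j}(x-y)F_k(y)\,dy$. By \eqref{est.local},
each term is bounded by $C(t_k/t_j)^d$. Each is independent of all but a bounded
number of the others. So the variance of the sum is at most
$C(t_k/t_j)^d\le C\eta^2$. As for its expectation, $\E F_k-\Ag{F_k}$ has mean
zero and bounded $L^2$ norm on every unit cell, while
$|\nabla m_{t_j}|\le Ct_j^{-d-1}$. Thus
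$|M_{t_j}\E F_k-\Ag{F_k}|\le C/t_j\le C\eta$, and \eqref{est.avg} follows.

For $k\ge1$ we have
\[
F_{k+1}-F_k=b\,\Gamma_{t_{k+1}}(F_k-F_{k-1})
+b\,(\Gamma_{t_{k+1}}-\Gamma_{t_k})F_{k-1}.
\]
Since $\Gamma_t$ annihilates constants, \eqref{eq.Gamma} and \eqref{est.avg}
show that the last term has norm at most $C\eta$. Therefore
\[
\norm{F_{k+1}-F_k}_*\le(1-\mu)\norm{F_k-F_{k-1}}_*+C\eta .
\]
For $N=\lceil\mu^{-1}\log(1/\eta)\rceil$ this gives
$\norm{F_{N+1}-F_N}_*\le C(1-\mu)^N+C\eta\le C\eta$. Together with
\eqref{est.avg}, this proves \eqref{est.corr} for $T=T_N$ and $t=t_{N+1}$.

Finally, let $G=\Gamma_tF$. By \eqref{eq.stat} and \eqref{est.corr},
\begin{align*}
P\cdot\Ag F+\norm G_*^2\le\Ag{(P+G)\cdot F}
&\le\Ag{(P+G)\cdot b(P+G)}+C\eta\\
&\le(1-\mu)(1+\norm G_*^2)+C\eta,
\end{align*}
which implies \eqref{est.ell}.
\end{proof}

\subsection{Convergence rate}
Hoeffding's inequality \cite{Ho} states that if $Y_1,\dots,Y_k$ are independent
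with values in $[0,C]$, then their average exceeds its expectation by $a>0$ with
probability at most $\exp(-2ka^2/C^2)$.

\begin{proof}[Proof of Theorem \ref{thm.hom}]
Let $n\ge n_0$, where $n_0=n_0(d,\mu)$ is large. Put $R=2^n$, $\delta=n^{-8}$
and $\eta=\delta^{d+3}$, and take $t$ and $T$ from Lemma \ref{lem.corr}. Then
$t\le\exp(C\log^2n)\le\eta R$. Define $\Ab$ through its transpose by
$\Ab^{\top}P=P-\Ag{TP}$. It satisfies \eqref{cond.weak}, by \eqref{est.ell} and
the bound on $\norm T$.

Let $S=1-M_t-b\,\Gamma_t$. For $P$ in the standard basis of $\R^{d\times d}$ and
$F=TP$, set
\[
W_P=SF-(\Ab^{\top}-A)P=\big[F-b(P+\Gamma_tF)\big]-\big[M_tF-\Ag F\big].
\]
By \eqref{est.corr}, $\norm{W_P}_*\le C\eta$. For a constant $C_2=C_2(d,\mu)$
chosen below, consider the event
\[
\Omega_n=\Big\{\sum_P\fint_{B_R}|W_P|^2\le C_2\eta^2\Big\}.
\]

We first show that $A$ is $\delta$-homogeneous in $B_R$ on $\Omega_n$. Let
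$V,u,\psi$ be as in \eqref{def.hom}. Since $t<\delta R$, Lemma \ref{lem.mean}
gives $\int_VS(\psi F)\cdot\nabla u=0$, that is,
\[
P\cdot\int_V\psi\,(A-\Ab)\nabla u
=\int_V\big(\psi W_P+S(\psi F)-\psi SF\big)\cdot\nabla u .
\]
We have $|\psi|\le R\norm{\nabla\psi}_{L^\infty}$, and
$\norm F_{L^2(B_{R+t})}\le CR^{d/2}$ by \eqref{est.local}. In view of
\eqref{est.comm}, the right side is bounded on $\Omega_n$ by
\[
C(\eta R+t)R^{d/2}\norm{\nabla\psi}_{L^\infty}\norm{\nabla u}_{L^2(V)}.
\]
This yields \eqref{def.hom}, because $t\le\eta R$ and $C\eta\le\delta^{d+2}$.

Next we estimate $\PP[\Omega_n^c]$. Let $m=\lceil R/t\rceil$. The cube
$(-3mt,3mt)^d$ contains $B_R$ and has comparable volume. Divide it into cubes
$Q$ of side $t$, and put $Y_Q=\sum_P\fint_Q|W_P|^2$. Then $0\le Y_Q\le C$ by
\eqref{est.local}, $\E Y_Q\le C\eta^2$, and $Y_Q$ is
$\F_{Q+B_{2t}}$-measurable. Sort the cubes into $6^d$ classes according to their
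position modulo $6t$. Each class consists of $m^d$ cubes at mutual distance at
least $5t$, so its variables $Y_Q$ are independent. Applying Hoeffding's
inequality to each class with $a=\eta^2$, we obtain, for a suitable $C_2$,
\[
\PP[\Omega_n^c]\le6^d\exp(-c\eta^4m^d)
\le6^d\exp\big(-2^{nd}e^{-C\log^2n}\big).
\]

Let $\X$ be the least $2^n$, $n\ge n_0$, such that $\Omega_k$ occurs for all
$k\ge n$ (and $\X=\infty$ if there is none). If $s<s'<d$, summing the last bound
gives $\PP[\X>2^n]\le C_{s'}\exp(-2^{ns'})$ for $n\ge n_0$. Hence
$\E\exp(\X^s)\le C_s$, and \eqref{est.X} follows from Jensen's inequality.
\end{proof}

\section{Large-Scale Regularity: Interior and Boundary Estimates}

The rest of the argument is deterministic. In Sections 4.1 and 4.2, $A$
satisfies \eqref{cond.norm}, $D$ is as in Section 2.2, $u$ is a solution in
$D_r$, and constants depend only on $d,\mu,L$.

\subsection{Excess quantities and properties}
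In the interior case, let $\cP^0$ be the constant maps and $\cP_r$ the affine
maps. In the boundary case, let $\cP^0=\{0\}$ and
$\cP_r=\{(x\cdot\nu_r)_+q:q\in\R^d\}$, with $\nu_r$ as in Definition
\ref{def.flat}. Define
\[
\Phi(r)=\frac1r\inf_{c\in\cP^0}\Big(\fint_{B_r}|u-c|^2\Big)^{1/2},\qquad
H(r)=\frac1r\inf_{\ell\in\cP_r}\Big(\fint_{B_r}|u-\ell|^2\Big)^{1/2}.
\]
For $0<\theta<1$ we have
\begin{equation}\label{est.Phi}
H(r)\le\Phi(r)\le C\Big(\fint_{D_r}|\nabla u|^2\Big)^{1/2},\qquad
\Phi(\theta r)\le\Phi(r)+2\theta^{-1-d/2}H(r).
\end{equation}
The upper bound on $\Phi(r)$ is the Poincar\'e inequality; in the boundary case
$u$ vanishes on a fixed fraction of $B_r$. For the last inequality, let $\ell$
attain $H(r)$. The quantity $\Phi$ computed for $\ell$ does not depend on the
radius, so the triangle inequality at radii $\theta r$ and $r$ gives the claim.

To follow the pressure, fix a smooth probability density $\varphi$ with compact
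support in $\{x_d>L|x'|\}\cap B_{1/K}$. The cone $\{x_d>L|x'|\}$ lies in $D$.
Put
\[
\varphi_r=r^{-d}\varphi(\cdot/r),\qquad\Pi(r)=\int\varphi_r\,p.
\]
Since $\Pi(r)$ is an average of $p$ over $D_{r/K}$ with weight at most
$Cr^{-d}$, Lemma \ref{lem.Cacc} implies
\begin{equation}\label{est.CaccPhi}
\fint_{D_{r/K}}\big(|\nabla u|^2+|p-\Pi(r)|^2\big)\le C\Phi(r)^2.
\end{equation}

\subsection{Excess decay estimates}
Set $\rho=1/(4K)$. Let $B_t^+=B_t\cap\{x\cdot\nu_1>0\}$ in the boundary case,
and $B_t^+=B_t$ in the interior case.

\begin{lemma}\label{lem.approx}
Let $u$ be a solution in $D_1$ with $\Phi(1)\le1$, and let
$h=\delta^{1/4}\le\rho$. Assume that $A$ is $\delta$-homogeneous in $B_1$ and,
in the boundary case, that $D$ is $\delta$-flat at scale $1$. Then there is
$v\in H^1(B_\rho;\R^d)$ such that
\[
\cL_{\Ab}v=0\ \text{ in }B_\rho^+,\qquad
v=0\ \text{ in }B_\rho\setminus B_\rho^+,\qquad
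\norm{u-v}_{L^2(B_\rho)}\le Ch.
\]
\end{lemma}

\begin{proof}
In the boundary case, choose coordinates with $\nu_1=e_d$. By
\eqref{est.CaccPhi}, $\norm{\nabla u}_{L^2(B_{4\rho})}\le C$. Note that
$5\delta\le h\le\rho$. For $x\in B_{3\rho}$ define
\[
u_1(x)=(\chi_\delta*u)(x+3\delta e_d),\qquad
f_1(x)=\big(\chi_\delta*[(\Ab-A)\nabla u]\big)(x+3\delta e_d).
\]
If $x\in B_{2\rho}^+$, the ball $V=B_{2\delta}(x+3\delta e_d)$ lies in
$D_{4\rho}$. Hence $\cL_{\Ab}u_1=\nabla\cdot f_1$ in $B_{2\rho}^+$. Moreover
$|f_1|\le C\delta$ there, by \eqref{def.hom} with
$\psi=\chi_\delta(x+3\delta e_d-\cdot)$.

Let $u_2$ and $f_2$ be the mollifications of $u_1$ and $f_1$ at scale $h$ in the
variable $x'$ only. Then
\[
\cL_{\Ab}u_2=\nabla\cdot f_2\ \text{ and }\ |f_2|\le C\delta\ \text{ in }B_\rho^+,
\qquad\norm{u-u_2}_{L^2(B_\rho)}\le Ch.
\]

In the interior case put $g=0$. In the boundary case, $u=0$ for $x_d\le-\delta$
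and $u_1=0$ for $x_d\le-5\delta$. Integration in $x_d$ therefore gives
\[
\norm u_{L^2(B_\rho\setminus B_\rho^+)}\le C\delta,\qquad
\int_{|x'|<2\rho}|u_1(x',0)|^2\,dx'\le C\delta .
\]
So the function $x\mapsto u_2(x',0)$ has norm at most $C\delta^{1/2}/h=Ch$ in
$H^1(B_\rho^+)$. By Lemma \ref{lem.Bog}, we can add to it an element of
$H^1_0(B_\rho^+;\R^d)$ so that the sum $g$ has constant divergence and
$\norm g_{H^1(B_\rho^+)}\le Ch$. Note that $g=u_2$ on $\{x_d=0\}$.

In both cases $\cL_{\Ab}g=\nabla\cdot(\Ab\nabla g)$. Let
$z\in H^1_0(B_\rho^+;\R^d)$ solve $\cL_{\Ab}z=\nabla\cdot(f_2-\Ab\nabla g)$.
Testing with $z$ and discarding $\lambda\int(\nabla\cdot z)^2$, we get
$\norm z_{H^1(B_\rho^+)}\le Ch$. The function $v=u_2-g-z$, extended by zero from
$B_\rho^+$ to $B_\rho$, has the required properties.
\end{proof}

\begin{lemma}\label{lem.decay}
There is $\theta\in(0,\rho]$, a power of $\frac12$ depending only on $d,\mu,L$,
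with the following property. Let $\delta>0$. Assume that $A$ is
$\delta$-homogeneous in $B_r$ and, in the boundary case, that $D$ is
$\delta$-flat at scales $r$ and $\theta r$. Then
\begin{align}
H(\theta r)&\le\tfrac12H(r)+C\delta^{1/4}\Phi(r),\label{est.decay}\\
|\Pi(\theta r)-\Pi(r)|&\le CH(r)+C\delta^{1/4}\Phi(r).\label{est.Pi}
\end{align}
\end{lemma}

\begin{proof}
We may assume $r=1$ and $\Phi(1)=1$. For fixed $\theta$, both left sides are
bounded, by \eqref{est.Phi} and \eqref{est.CaccPhi}. So we may also assume that
$\delta$ is small in terms of $\theta,d,\mu,L$.

Apply Lemma \ref{lem.const}, rescaled to $B_\rho$, to the function $v$ of Lemma
\ref{lem.approx}. This gives
\begin{equation}\label{est.step}
\frac1\theta\inf_{\ell\in\cP_1}\Big(\fint_{B_\theta}|u-\ell|^2\Big)^{1/2}
\le C_3\theta^{1/2}H(1)+C\theta^{-1-d/2}\delta^{1/4},
\end{equation}
with $C_3$ independent of $\theta$. Fix $\theta$ so that
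$C_3\theta^{1/2}\le\frac12$. This proves \eqref{est.decay} in the interior case.

In the boundary case we must pass from $\nu_1$ to $\nu_\theta$. If they differ,
the point $x=\frac\theta2(\nu_1-\nu_\theta)/|\nu_1-\nu_\theta|$ satisfies
$x\cdot\nu_1=-x\cdot\nu_\theta=\frac\theta4|\nu_1-\nu_\theta|$. If this number
exceeded $\delta$, flatness at the two scales would give both $x\in D$ and
$x\notin D$. Hence $|\nu_1-\nu_\theta|\le C\delta$. The minimizer
$(x\cdot\nu_1)_+q$ in \eqref{est.step} is an orthogonal projection of $u$, so
$|q|\le C$. Changing the normal thus costs at most $C\delta$, and
\eqref{est.decay} follows.

For the pressure, let $w(x)=x\int_\theta^1\varphi_t(x)\,\frac{dt}t$. Since
$\nabla\cdot(x\varphi_t)=-t\partial_t\varphi_t$, we have
$\nabla\cdot w=\varphi_\theta-\varphi_1$. The field $w$ is smooth and is
supported in $D_{1/K}$, at distance at least $c=c(d,\mu,L)>0$ from the boundary
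of that set. Let $\delta<c$. Testing the system with $w$, and using
\eqref{def.hom} with $V=D_{1/K}$ for each entry of $\nabla w$, we obtain
\[
\Pi(\theta)-\Pi(1)=-\int A\nabla u\cdot\nabla w
=\int u\cdot\big(\nabla\cdot(\Ab^{\top}\nabla w)\big)+O(\delta).
\]
The last integral does not change when an affine map is subtracted from $u$.
Every $\ell\in\cP_1$ agrees with an affine map on $\supp w$, because in the
boundary case $x\cdot\nu_1\ge c-\delta>0$ there. So the integral is bounded by
$CH(1)$, which proves \eqref{est.Pi}.
\end{proof}

\subsection{Iteration}
We return to the setting of Theorems \ref{thm.int} and \ref{thm.bdry}, with $\X$
from Theorem \ref{thm.hom}. For Theorem \ref{thm.int}, take $D=\R^d$, $r_0=1$
and $\zeta=0$. For Theorem \ref{thm.bdry}, extend $u$ by zero. In $B_{r_0}$ the
domain coincides with one of those in Section 2.2, so the preceding results
apply there with coefficients $A^\e$. In the boundary case, constants may now
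also depend on $\alpha,C_1,r_0$. Let $r_1=r_0/(2K)$.

\begin{theorem}\label{thm.local}
For $\e\X\le r\le r_1$,
\[
\fint_{D_r}\big(|\nabla u|^2+|p-(p)_{D_{r_1}}|^2\big)
\le C\fint_{D_{r_0}}|\nabla u|^2.
\]
\end{theorem}

\begin{proof}
Choose $R_0\in[r_0/2,r_0)$ such that $R_0/\e$ is a power of $2$, and write
$R_j=\theta^jR_0=2^{k_j}\e$. Let $J\ge0$ be the largest index with $R_J\ge Kr$.
Then $2^{k_j}\ge\X$ for $j\le J$. By Theorem \ref{thm.hom} and Definition
\ref{def.flat}, Lemma \ref{lem.decay} applies at each radius $R_j$, $j<J$, with
\[
\delta_j=k_j^{-8}+\zeta(R_j)+\zeta(R_{j+1}).
\]
The $k_j$ are distinct positive integers, so
\[
\sum_{j<J}\delta_j^{1/4}
\le C\sum_{j\le J}\big(k_j^{-2}+\theta^{j\alpha/4}+2^{-k_j\alpha/4}\big)\le C
\]
(the terms with $\alpha$ are absent in the interior case).

Put $a=2\theta^{-1-d/2}$ and $E_j=\Phi(R_j)+4aH(R_j)$. By \eqref{est.Phi} and
\eqref{est.decay},
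\[
E_{j+1}+aH(R_j)\le\big(1+C\delta_j^{1/4}\big)E_j\qquad(j<J).
\]
It follows that $E_j\le CE_0\le C\Phi(R_0)$ for $j\le J$. Summing the same
inequality then gives $\sum_{j<J}H(R_j)\le C\Phi(R_0)$. With \eqref{est.Pi}, we
conclude that
\[
\Phi(R_J)+|\Pi(R_J)-\Pi(R_0)|\le C\Phi(R_0).
\]
Since $r\le R_J/K<r/\theta$, estimate \eqref{est.CaccPhi} at radius $R_J$ now
yields
\[
\fint_{D_r}\big(|\nabla u|^2+|p-\Pi(R_0)|^2\big)\le C\Phi(R_0)^2.
\]
The same estimate at radius $R_0$ gives
$|\Pi(R_0)-(p)_{D_{r_1}}|\le C\Phi(R_0)$. We finish by bounding $\Phi(R_0)$ with
\eqref{est.Phi}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.int} and \ref{thm.bdry}]
The bound \eqref{est.X} is part of Theorem \ref{thm.hom}. The gradient estimates
follow from Theorem \ref{thm.local} if $r\le r_1$, and from $|D_r|\ge c|D_2|$ if
$r\ge r_1$.

For the pressure, \eqref{est.p} on $D_2$ gives
\[
\norm{p-(p)_{D_2}}_{L^2(D_2)}\le\mu^{-1}C_{D_2}\norm{\nabla u}_{L^2(D_2)},
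\]
where $C_{D_2}=C(d)$ in the interior case. This settles the range $r\ge r_1$. It
also bounds $|(p)_{D_{r_1}}-(p)_{D_2}|$, so the range $r\le r_1$ follows from
Theorem \ref{thm.local}. By Section 2.1 and the gradient estimates, the same
bounds hold for the original pressure $\lambda^\e\nabla\cdot u$.
\end{proof}

\end{document}
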